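\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cp}[2]{\chi^{(#1|#2)}}
\newcommand{\bp}[2]{\beta^{(#1|#2)}}
\newcommand{\ep}[2]{\eta^{(#1|#2)}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\dslash}{/\mkern-6mu/}
\newcommand{\req}[1]{eq.~(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

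\title{\textbf{A short proof of the Dodgson polynomial identities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golz proved two identities that express sums over chord diagrams, which occur in the parametric integrand of quantum electrodynamics, through Dodgson polynomials and powers of the Kirchhoff polynomial. In this article both are given a short proof. The first holds for an arbitrary symmetric matrix and follows from expanding one determinant and counting colourings of cycles. The second is the derivative of the first along a matrix of rank one. Neither induction nor a distinction between types of partitions is needed. The higher derivatives give the corresponding identity at every order, which Golz had left open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

In the Schwinger parametric representation a Feynman integral has one variable $\alpha_e$ for each edge of a graph $\Gamma$, and its integrand is built from graph polynomials. For scalar theories the Kirchhoff polynomial $\Psi$ and the second Symanzik polynomial suffice. In quantum electrodynamics there is also a numerator, which Golz made explicit in \cite{GolzCycle,GolzTraces}. For a massless photon propagator graph with one fermion cycle, in Feynman gauge and with the external indices contracted, it is a linear combination of terms $S^k/\Psi^k$. Here
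\begin{equation}\label{eq_S}
S^k := \frac12\sum_{D\in\cD^k}(-2)^{\tilde c(D)}\prod_{\{a,b\}\in D}\cp{a}{b}\prod_{w\text{ free}}x^w
\end{equation}
is a sum over chord diagrams with $2k$ free vertices, in notation that is explained below. The main results of \cite{Golz}, theorems 3.1 and 3.8 there\footnote{All numbers refer to the arXiv versions of the cited articles.}, state that
\begin{equation}\label{eq_intro}
S^k = 2^{-k}\sum_{l=1}^N(-\Psi)^{N-l+k}\,(l+1)!\ Z^k\big|_l\qquad\text{for }k=0,1,
\end{equation}
where $N$ is the loop number and $Z^k|_l$ is built from products of $l$ Dodgson polynomials. The powers of $\Psi$ on the r.h.s. cancel against the denominator of the integrand.

The proof in \cite{Golz} treats partitions with one part by induction. It reaches the other partitions through a case analysis, according to which of their elements are consecutive, and a second induction. A sum of Stirling numbers is then evaluated as a limit of polylogarithms. For $k=1$ the analysis is repeated with an additional index.

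We replace this by two observations. Firstly, each signed product of Dodgson polynomials in $Z^0|_l$ is, up to a power of $\Psi$, a single minor of a symmetric matrix in which some entries have been set to zero. One Leibniz expansion therefore deals with all partitions and all signs, and it does so for any symmetric matrix (theorem \ref{theo_1}). Secondly, because the matrix is arbitrary we may perturb it, and the case $k=1$ is the linear term of a perturbation of rank one (theorem \ref{theo_2}). Apart from elementary facts on determinants, only the matrix-tree theorem is used without proof.

\paragraph{Earlier work.}
The counting arguments have close precedents. The nearest is Bellon's formula for numerators that are products of scalar products \cite[Theorem 2.2]{Bellon}. In the language used here it concerns the case in which the base edges of the two colours coincide, in arbitrary space-time dimension. Its proof \cite[sec.~4]{Bellon} contains the count of orientations in our lemma \ref{lem_words} and the conversion of factorials into powers. Fermion cycles of length four and six are treated there by separate computations. Lemma \ref{lem_words} is also the case $\alpha=-2$ of an expansion of the $\alpha$-hafnian \cite[sec.~2.2]{Matsumoto}. Expansions over set partitions with falling factorials as coefficients were given for the $\alpha$-permanent by Frenkel \cite{Frenkel} and Crane \cite{Crane}, and the latter also sets the entries between different parts to zero. From \cite{Golz} we keep the final exchange of the sums over partitions and diagrams. What we add is that the two colours can be counted independently of each other, which gives the first theorem in full, and that the second theorem is a consequence of the first.

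\paragraph{Generalisations and extensions.}
Golz asked how $Z^k|_l$ should be defined for $k\ge2$, and suggested a sum over choices of $k$ factors that receive an additional index \cite[sec.~2.3]{Golz}. In section \ref{sec_higher} we make this precise and prove \req{eq_intro} for all $k$, with the prefactor $1/(k+1)!$ in place of $2^{-k}$. That section is not needed for the two main theorems.

\subsection{Graph polynomials}

Let $\Gamma$ be a connected graph with a set $E$ of directed edges and two distinct external vertices $v_0$ and $y$. Write $\alpha_F=\prod_{e\in F}\alpha_e$ for $F\subseteq E$. Then
\[
\Psi=\Psi_\Gamma := \sum_T\alpha_{E\setminus T},\qquad \varphi := \sum_F\alpha_{E\setminus F},
\]
where $T$ runs over spanning trees and $F$ over spanning $2$-forests that separate $v_0$ from $y$. For a disconnected graph $\Psi$ is the product over the components.

An oriented simple cycle $C$, bond (minimal edge cut) $B$ or path $P$ has a vector $\ro_C$, $\ro_B$ or $\ro_P$ in $\{0,\pm1\}^E$, which records its edges and their relative directions. The cycle and bond polynomials of \cite{GolzCycle} are
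\[
\cp{e}{f} := \sum_C\ro_C(e)\ro_C(f)\,\Psi_{\Gamma\dslash C},\qquad
\bp{e}{f} := \sum_B\ro_B(e)\ro_B(f)\,\alpha_B\Psi_{\Gamma\setminus B},
\]
where $\dslash$ denotes contraction and each cycle or bond is taken once, with either orientation. They form symmetric matrices $\bchi$ and $\bbeta$. With $A$ the diagonal matrix of the $\alpha_e$ and $P$ a path from $v_0$ to $y$, the polynomials $x^e$ are the entries of the column vector
\[
x := A^{-1}\bbeta\,\ro_P .
\]

Finally, let $I$ be the incidence matrix, whose row $e$ is the unit vector of the target of $e$ minus that of its source, with the column of $v_0$ removed. The graph matrix is
\[
M := \begin{pmatrix}A&I\\-I^T&0\end{pmatrix},
\]
and the matrix-tree theorem states that $\det M=\Psi$ (see e.g. \cite{Brown}).

\subsection{Chord diagrams}

Fix a set $\sA$ of $2N\ge2$ edges of $\Gamma$ and two perfect matchings $E^1,E^2$ of $\sA$, the \emph{base edges} of colours $1$ and $2$. Unions of matchings are always taken as multigraphs, so a common pair forms a cycle of length two. The cycles of $E^1\cup E^2$ are the \emph{base cycles}. In \cite{Golz} the set $\sA$ consists of the fermion edges and the base is a diagram $D_\Gamma^0$ determined by the photon edges. We allow any base.

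A \emph{chord diagram} $D$ is a further matching of $\sA$, whose pairs are called chords. Elements of $\sA$ on no chord are its \emph{free vertices}, and $\cD^k$ is the set of diagrams with $2k$ free vertices. Let $c_2^i(D)$ be the number of cycles of $D\cup E^i$. The other components of $D\cup E^i$ are paths, and their endpoints define a perfect matching $\bar E^i$ of the free vertices. The cycles of $\bar E^1\cup\bar E^2$ are called tricoloured, and their number is $c_3(D)$. The exponent in \req{eq_S} is
\[
\tilde c(D) := c_2^1(D)+c_2^2(D)+c_3(D).
\]
Note that $c_3(D)=0$ for $D\in\cD^0$. For a symmetric matrix $X$ indexed by $\sA$ we abbreviate $X_D:=\prod_{\{a,b\}\in D}X_{ab}$.

\section{Dodgson polynomials and partitions}

This section recalls the definitions of \cite[sec.~2]{Golz} in matrix form.

\subsection{Dodgson polynomials indexed by words}

The letters of our words are the edges of $\Gamma$ and the vertex $y$. For two edges $\cp{a}{b}$ is the cycle polynomial. If one of the letters is $y$, it is the cofactor $(\adj M)_{ab}$. For words $\su,\sv$ of length $m$ and a matrix $X$, write $X[\su,\sv]$ for the $m\times m$ matrix with entries $X_{\su_i\sv_j}$. The Dodgson polynomial of the two words is
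\begin{equation}\label{eq_dodgson}
\cp{\su}{\sv} := \Psi^{1-m}\det\big(\cp{\su_i}{\sv_j}\big)_{i,j=1}^m .
\end{equation}
For words over $\sA$ this is $\Psi^{1-m}\det\bchi[\su,\sv]$, and for such words we also set
\[
\ep{\su}{\sv} := \cp{\su y}{\sv y}-\frac{\varphi}{\Psi}\,\cp{\su}{\sv}.
\]

\subsection{Partition polynomials}

Number the edges of $E^2$. A \emph{word pair} $(\su,\sv)$ consists of two words of length $N$ such that $\{\su_j,\sv_j\}$ is the $j$-th edge of $E^2$ for every $j$. There are $2^N$ word pairs, and $\sP_2$ contains one of each two pairs $(\su,\sv)$ and $(\sv,\su)$. These are the distinguished representatives $(\su_{\mathrm{id}},\sv_{\mathrm{id}})$ of \cite{Golz}.

Let $\cE$ be a partition of the set $E^1$ into $l=|\cE|$ parts. We say that a letter lies in a part if its $1$-coloured base edge does. Let $\su^{(j)}$ and $\sv^{(j)}$ be the subwords of $\su$ and $\sv$ formed by the letters in the $j$-th part. Suppose that $\su^{(j)}$ and $\sv^{(j)}$ have equal length for every $j$. Then $\lambda_\cE(\su,\sv)$ is the set of the $l$ pairs $(\su^{(j)},\sv^{(j)})$, and $\sgn_\cE(\su,\sv)$ is the product of the signs of the two permutations
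\[
\su\mapsto\su^{(1)}\dotsm\su^{(l)},\qquad \sv\mapsto\sv^{(1)}\dotsm\sv^{(l)}.
\]
Otherwise $\lambda_\cE(\su,\sv)=\emptyset$ and $\sgn_\cE(\su,\sv)=0$.

\begin{definition}\label{def_Z}
For $k\geq0$ and $1\le l\le N$ let
\[
Z^k\big|_l := \sum_{|\cE|=l}\ \sum_{(\su,\sv)\in\sP_2}\sgn_\cE(\su,\sv)
\sum_{\substack{J\subseteq\lambda_\cE(\su,\sv)\\|J|=k}}\ \prod_{(\su',\sv')\in J}\ep{\su'}{\sv'}\prod_{(\su',\sv')\in\lambda_\cE(\su,\sv)\setminus J}\cp{\su'}{\sv'}.
\]
The partition polynomial of order $k$ is
\[
Z^k := \frac{1}{(k+1)!}\sum_{l=1}^N(-\Psi)^{N-l+k}\,(l+1)!\ Z^k\big|_l .
\]
\end{definition}

For $k=0,1$ these are definitions 2.4 and 2.5 of \cite{Golz}, with the quotients in the latter cancelled. For any symmetric matrix $X$ indexed by $\sA$, we denote by $Z^0(X)$ the result of replacing $\bchi$ by $X$ in $Z^0$. That is, each factor $\cp{\su'}{\sv'}$ with words of length $m$ becomes $\Psi^{1-m}\det X[\su',\sv']$.

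\section{Polynomial identities}

\subsection{The first summation theorem}

\begin{theorem}\label{theo_1}
For every symmetric matrix $X$ indexed by $\sA$,
\[
Z^0(X)=\frac12\sum_{D\in\cD^0}(-2)^{\tilde c(D)}X_D .
\]
In particular $Z^0=S^0$.
\end{theorem}

The sum over word pairs accounts for the cycles of colour $2$, as the following lemma shows. The sum over partitions will account for those of colour $1$.

\begin{lemma}\label{lem_words}
For every symmetric matrix $Y$ indexed by $\sA$,
\[
\sum_{(\su,\sv)\in\sP_2}\det Y[\su,\sv]=\frac{(-1)^N}{2}\sum_{D\in\cD^0}(-2)^{c_2^2(D)}\,Y_D .
\]
\end{lemma}

\begin{proof}
Sum over all $2^N$ word pairs, which doubles the l.h.s. The terms $\sgn(\sigma)\prod_jY_{\su_j\sv_{\sigma(j)}}$ of $\det Y[\su,\sv]$ correspond to the diagrams $D\in\cD^0$ in which every chord joins a letter of $\su$ to a letter of $\sv$. A chord leads from $\su_j$ to $\sv_{\sigma(j)}$ and a base edge leads on to $\su_{\sigma(j)}$, so the cycles of $\sigma$ correspond to those of $D\cup E^2$. The term therefore equals $(-1)^{N-c_2^2(D)}Y_D$.

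A given $D$ occurs exactly when the letters along each cycle of $D\cup E^2$ belong alternately to $\su$ and $\sv$. These cycles have even length, so there are two choices for each of them, and $D$ occurs $2^{c_2^2(D)}$ times.
\end{proof}

\paragraph{Proof of Theorem \ref{theo_1}.}
For a partition $\cE$, let $X^\cE$ be the symmetric matrix obtained from $X$ by setting $X_{ab}$ to zero whenever $a$ and $b$ lie in different parts. Sorting the rows and columns of $X^\cE[\su,\sv]$ by parts makes it block diagonal, with blocks $X[\su^{(j)},\sv^{(j)}]$. If some block is not square, the determinant vanishes. Otherwise the sign of the sorting is $\sgn_\cE(\su,\sv)$. In both cases
\begin{equation}\label{eq_block}
\det X^\cE[\su,\sv]=\sgn_\cE(\su,\sv)\prod_{(\su',\sv')\in\lambda_\cE(\su,\sv)}\det X[\su',\sv'].
\end{equation}
The factors $\Psi^{1-m}$ of the blocks multiply to $\Psi^{|\cE|-N}$, so $\Psi$ cancels from $Z^0(X)$. With lemma \ref{lem_words} for $Y=X^\cE$ we find
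\begin{align}
Z^0(X)&=\sum_\cE(-1)^{N-|\cE|}(|\cE|+1)!\sum_{(\su,\sv)\in\sP_2}\det X^\cE[\su,\sv]\label{eq_minors}\\
&=\frac12\sum_{D\in\cD^0}(-2)^{c_2^2(D)}\sum_\cE(-1)^{|\cE|}(|\cE|+1)!\ X^\cE_D .\label{eq_exchange}
\end{align}
Now $X^\cE_D$ equals $X_D$ if every cycle of $D\cup E^1$ stays within one part of $\cE$, and is zero otherwise. The inner sum in \req{eq_exchange} thus runs over the partitions of the set of these $c=c_2^1(D)$ cycles. Colouring the cycles with $z$ colours, and sorting the colourings by their colour classes, gives the classical formula
\[
\sum_\cE z(z-1)\dotsm(z-|\cE|+1)=z^c .
\]
It holds for all positive integers $z$, hence as an identity of polynomials. At $z=-2$ the summand is $(-1)^{|\cE|}(|\cE|+1)!$. The inner sum in \req{eq_exchange} is therefore $(-2)^{c_2^1(D)}X_D$, as required. \qed

\subsection{The second summation theorem}

\begin{theorem}\label{theo_2}
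\[
Z^1=S^1=\frac12\sum_{D\in\cD^1}(-2)^{\tilde c(D)}\prod_{\{a,b\}\in D}\cp{a}{b}\prod_{w\text{ \textup{free}}}x^w .
\]
\end{theorem}

\subsubsection{The cofactors of the graph matrix}

The graph enters only through the values of the cofactors with index $y$. They follow from Kirchhoff's solution of an electrical network \cite{Kirchhoff}, and we include a derivation to fix the signs. The entries of \req{eq_kirchhoff} below can also be found in \cite[Lemmata 2.9--2.11]{GolzCycle}, and the relation between fundamental cycles and bonds in \cite{Polettini}.

\begin{lemma}\label{lem_adj}
The restriction of $\adj M$ to the rows and columns indexed by the edges and $y$ is
\[
\begin{pmatrix}\bchi&-x\\x^T&\varphi\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree. For $f\notin T$ let $\gamma_T^f$ be the vector of the fundamental cycle of $f$, oriented along $f$. For $e\in T$ let $\kappa_T^e$ be the vector of the fundamental bond of $e$, oriented along $e$. Set $\gamma_T^f=0$ for $f\in T$ and $\kappa_T^e=0$ for $e\notin T$. Then $\gamma_T^f(e)+\kappa_T^e(f)=\delta_{ef}$. Indeed, for $e\in T$ and $f\notin T$ the cycle can meet the bond only in $e$ and $f$, and it crosses the bond equally often in both directions. The other cases are immediate.

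For $f\in C$, the polynomial $\alpha_f\Psi_{\Gamma\dslash C}$ is the sum of $\alpha_{E\setminus T}$ over the trees in which $C$ is the fundamental cycle of $f$. For $e\in B$, the polynomial $\alpha_e^{-1}\alpha_B\Psi_{\Gamma\setminus B}$ is the sum over the trees in which $B$ is the fundamental bond of $e$. Summing the relation above with weights $\alpha_{E\setminus T}$ thus gives
\begin{equation}\label{eq_kirchhoff}
\bchi A+A^{-1}\bbeta=\Psi\one .
\end{equation}

For a spanning $2$-forest $F$, let $s_F$ be the indicator vector of the vertices in the tree not containing $v_0$, and put $W=\sum_F\alpha_{E\setminus F}\,s_Fs_F^T$. Then $W_{yy}=\varphi$. Since $Is_F$ is the vector of the bond between the two trees, $\bbeta=IWI^T$. Since $I^T\ro_P$ is the unit vector of $y$, the column $y$ of $A^{-1}IW$ is $x$. It remains to check that
\[
\begin{pmatrix}A&I\\-I^T&0\end{pmatrix}
\begin{pmatrix}\bchi&-A^{-1}IW\\WI^TA^{-1}&W\end{pmatrix}
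=\begin{pmatrix}A\bchi+\bbeta A^{-1}&0\\-I^T\bchi&I^TA^{-1}IW\end{pmatrix}
\]
equals $\Psi\one=(\det M)\one$. The upper left block is the transpose of \req{eq_kirchhoff}. The lower left block vanishes because $I^T\ro_C=0$ for every cycle. Multiplying \req{eq_kirchhoff} by $I^T$ now gives $I^TA^{-1}IWI^T=\Psi I^T$. As $\Gamma$ is connected, $I^T$ is surjective, so the lower right block is $\Psi\one$.
\end{proof}

\begin{remark}
The matrix $M$ is not symmetric, and $\cp{e}{y}=-\cp{y}{e}$. Golz does not distinguish the two orders, and fixes the sign of the product by the relation $\Psi\cp{ey}{fy}=\varphi\cp{e}{f}+x^ex^f$ \cite[Lemma 3.9]{Golz}. Lemma \ref{lem_adj} gives the same relation, so the conventions agree.
\end{remark}

\subsubsection{A perturbation of rank one}

\paragraph{Proof of Theorem \ref{theo_2}.}
We apply theorem \ref{theo_1} to the symmetric matrix
\[
X_t := \bchi+t\,xx^T,
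\]
restricted to $\sA$, and compare the coefficients of $t$.

Let $\su,\sv$ be words of length $m$ over $\sA$. Put $Q=\bchi[\su,\sv]$, and let $p$ and $r$ be the column vectors with entries $x^{\su_i}$ and $x^{\sv_i}$. The standard formulae for a bordered matrix and a rank one update are
\[
\det\begin{pmatrix}Q&-p\\r^T&\varphi\end{pmatrix}=\varphi\det Q+r^T\adj(Q)\,p,\qquad
\det(Q+t\,pr^T)=\det Q+t\,r^T\adj(Q)\,p .
\]
By \req{eq_dodgson} and lemma \ref{lem_adj}, the first says that $\ep{\su}{\sv}=\Psi^{-m}r^T\adj(Q)\,p$. The second then becomes
\begin{equation}\label{eq_linear}
\Psi^{1-m}\det X_t[\su,\sv]=\cp{\su}{\sv}+t\,\Psi\ep{\su}{\sv}.
\end{equation}
By definition \ref{def_Z}, the coefficient of $t$ in $Z^0(X_t)$ is therefore
\[
\sum_{l=1}^N(-\Psi)^{N-l}(l+1)!\ \Psi Z^1\big|_l=-2Z^1 .
\]

In the sum over $\cD^0$, the coefficient of $t$ arises by choosing one chord $\{a,b\}$ and replacing its factor $\cp{a}{b}$ by $x^ax^b$. Removing the chosen chord is a bijection from diagrams with a chosen chord onto $\cD^1$. It opens one cycle of each colour and creates one tricoloured cycle, so it lowers $\tilde c$ by one. The coefficient is therefore $-2S^1$, and $Z^1=S^1$. \qed

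\section{Application to higher orders}\label{sec_higher}

\subsection{The sum over \texorpdfstring{$\cD^k$}{Dk}}

The other coefficients of $Z^0(X_t)$ give the remaining sums in the integrand.

\begin{theorem}\label{theo_k}
$Z^k=S^k$ for all $0\le k\le N$.
\end{theorem}

For $k\ge2$ the missing chords can be restored in several ways, and we need their total weight.

\begin{lemma}\label{lem_total}
For any two perfect matchings of $2N$ points that form $\ell$ base cycles,
\[
\sum_{D\in\cD^0}(-2)^{\tilde c(D)}=(-1)^N(N+1)!\,(-2)^\ell .
\]
\end{lemma}

\begin{proof}
Let all entries of $X$ be $1$. By theorem \ref{theo_1}, whose proof does not involve the graph, the l.h.s. is $2Z^0(X)$. All minors of $X$ of size at least two vanish, so by \req{eq_block} only the partition $\cE$ into single edges contributes to \req{eq_minors}. For this partition $X^\cE_D$ is $1$ if $D=E^1$ and $0$ otherwise. Since $c_2^2(E^1)=\ell$, lemma \ref{lem_words} gives $2Z^0(X)=(N+1)!\,(-1)^N(-2)^\ell$.
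\end{proof}

\paragraph{Proof of Theorem \ref{theo_k}.}
Let $k\ge1$. By \req{eq_linear} and definition \ref{def_Z}, the coefficient of $t^k$ in $Z^0(X_t)$ is $(-1)^k(k+1)!\,Z^k$.

On the other side of theorem \ref{theo_1} we choose $k$ chords and replace their factors by products $x^ax^b$. The remaining chords form a diagram $D\in\cD^k$, and the chosen ones form an arbitrary perfect matching $D'$ of its free vertices. The product of polynomials is the one attached to $D$ in \req{eq_S}, whatever $D'$ is. The cycles of $D\cup D'\cup E^i$ are the $c_2^i(D)$ cycles of $D\cup E^i$ together with one for each cycle of $D'\cup\bar E^i$. We apply lemma \ref{lem_total} to the matchings $\bar E^1,\bar E^2$ of $2k$ points, which form $c_3(D)$ base cycles, and obtain
\[
\sum_{D'}(-2)^{\tilde c(D\cup D')}=(-1)^k(k+1)!\,(-2)^{\tilde c(D)} .
\]
Hence the coefficient of $t^k$ also equals $(-1)^k(k+1)!\,S^k$. \qed

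\subsection{Examples}

\paragraph{One loop.}
Let edge $1$ lead from $v_0$ to $y$ and edge $2$ lead back. Then $\Psi=\alpha_1+\alpha_2$, $\varphi=\alpha_1\alpha_2$, $\cp{1}{2}=1$, $x^1=\alpha_2$ and $x^2=-\alpha_1$. One finds $\cp{1y}{2y}=0$ and $Z^1|_1=-\varphi/\Psi$. Thus $Z^0=2=S^0$ and $Z^1=\varphi=-x^1x^2=S^1$, in agreement with \cite[sec.~4.2.1]{Golz}.

\paragraph{A base cycle of length four.}
Let $E^1=\{\{1,4\},\{2,3\}\}$ and $E^2=\{\{1,2\},\{3,4\}\}$, so that $\sP_2=\{(13,24),(14,23)\}$. The two partitions of $E^1$ give
\begin{align*}
Z^0(X)&=-2\,\big(2X_{12}X_{34}-X_{14}X_{23}-X_{13}X_{24}\big)-6X_{14}X_{23}\\
&=\tfrac12\big((-2)^3X_{12}X_{34}+(-2)^3X_{14}X_{23}+(-2)^2X_{13}X_{24}\big),
\end{align*}
and the three diagrams do have $\tilde c=3,3,2$. For $X=X_t$ the coefficient of $t^2$ is $-6x^1x^2x^3x^4$, while $S^2=-x^1x^2x^3x^4$. Their ratio is the factor $3!$ of definition \ref{def_Z}.

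\end{document}
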